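\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,framed,tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\nash}{\textsc{Nash}}

\title{A Complete Topological Dichotomy for Computing Equilibria in Atomic Splittable Congestion Games via Low-Dimensional Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every minor-closed class of networks, the complexity of computing an exact Nash equilibrium of an atomic splittable congestion game with player-specific affine costs. The problem was known to be polynomial on parallel links and $\PPAD$-complete on planar networks. Every game decomposes into games on certain well-connected minors of its network, which we call cores. We show that the problem is polynomial if all but finitely many cores in the class have a vertex incident to all edges but at most one, and that it is $\PPAD$-complete for every other class. The boundary runs right next to parallel links. Joining one additional vertex to their two ends by three edges keeps the problem polynomial, while four edges can make it $\PPAD$-complete.

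The algorithm rests on the fact that the loads around any single vertex are determined by an $\ell_1$-contraction, so that only a one-dimensional fixed point problem remains. For the hardness, we let players on parallel links evaluate a monotone circuit, and we feed its exponentially small output into a gadget of constant size that has a two-dimensional continuum of equilibria. As byproducts, we show that matroids are the only tractable types of strategy spaces unless $\PPAD=\mathsf{FP}$, and that computing a multi-class Wardrop equilibrium is $\PPAD$-complete on four vertices.
\end{abstract}

\section{Introduction}

Congestion games are the standard model for the selfish use of road and communication networks \cite{wardrop,rosenthal,orda}. In their \emph{atomic splittable} form, each of $k$ players ships a demand $r_i$ from a source $s_i$ to a sink $t_i$ of a directed graph $G=(V,E)$ and may divide it among paths at will. On an edge $e$ with total flow $\bar x_e$, player~$i$ pays $l_{e,i}(\bar x_e)$ for each unit of their own flow. In a Nash equilibrium, no player can lower their cost by rerouting. The players stand for carriers, fleet operators or service providers, who are large enough to take their own effect on congestion into account \cite{orda,cominetti}. Their cost functions differ because they use different vehicles and value delay differently.

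A recurring question in this area is which properties of equilibria are guaranteed by the network alone. For uniqueness it has a complete answer, given by the nearly parallel networks \cite{milchtaich,richman,bhaskar15}. For computation with player-specific affine costs, only the two extremes are understood. Harks and Timmermans~\cite{ht22} gave a polynomial algorithm for parallel links, which Harks~\cite{harks-poly} recently extended to polymatroid strategy spaces. Klimm and Warode~\cite{kw} proved that the problem is $\PPAD$-complete, using a large planar grid. To our knowledge, the complexity was open for series-parallel networks, for networks of bounded treewidth, and even for networks with three vertices. In this paper, we close the gap between the two extremes for all minor-closed classes at once.

\subsection{Our results and techniques}

Let $\G$ be a class of undirected multigraphs that is closed under taking minors. We study the problem of \cite{kw} restricted to this class.

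\begin{framed}
\noindent\nash$(\G)$\\[4pt]
\begin{tabular}{@{}ll}
\textsc{Input:} & directed graph $G$ whose underlying multigraph is in $\G$, players $(s_i,t_i,r_i)_{i\in[k]}$,\\
& and costs $l_{e,i}(x)=a_{e,i}x+b_{e,i}$ with rational $a_{e,i}>0$ and $b_{e,i}\ge0$.\\
\textsc{Output:} & an exact Nash equilibrium.
\end{tabular}
\end{framed}

A \emph{bundle} is a set of parallel edges between two vertices. A \emph{core} is a bundle, or a multigraph on at least three vertices that is $2$-connected and $3$-edge-connected. A core is \emph{thin} if one of its vertices is incident to all edges but at most one. Thus, a thin core is a bundle or a triangle in which one side is a single edge.

\begin{result}[cf.~Theorem~\ref{thm:dichotomy}]
If all but finitely many cores in $\G$ are thin, then \nash$(\G)$ can be solved in polynomial time. Otherwise, \nash$(\G)$ is $\PPAD$-complete, even for acyclic networks in which all players share one source and one sink.
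\end{result}

In particular, the problem is $\PPAD$-complete on series-parallel and on outerplanar networks. The threshold is already visible on three vertices.

\begin{result}[cf.~Theorems~\ref{thm:thin} and~\ref{thm:hard}]
Consider any number of parallel links from $s$ to $t$, and one further vertex $v$ with two edges from $s$ to $v$. With one edge from $v$ to $t$, an equilibrium can be computed in polynomial time. With two edges from $v$ to $t$, the problem is $\PPAD$-complete.
\end{result}

The dichotomy reflects the difference between fixed point problems in one and in two dimensions. We view an equilibrium as a fixed point in the space of edge loads. If the loads on all edges that avoid a vertex $v$ are held fixed, then the loads at $v$ are the fixed point of an explicit $\ell_1$-contraction with factor $k/(k+1)$. On a thin core at most one load is left, and bisection finds it.

For the hardness, we reduce from computing a fixed point of a piecewise affine map on the unit square \cite{mehta}. Players on parallel links can evaluate a circuit, but with two severe restrictions. All gates are monotone, and every gate loses a constant factor of the signal. We overcome both with a gadget of at most six edges. The players in the gadget are tuned so that their equilibrium conditions have a two-dimensional kernel. Coordinates on this kernel can be read with both signs, which provides negation. Since nothing else determines the position in the kernel, an arbitrarily weak signal from the circuit controls it. Finally, we show that every large core that is not thin has as a minor either one of four types of such gadgets next to many links, or a long cycle of double edges.

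The construction also settles the corresponding question for strategy spaces. Together with the algorithm of Harks~\cite{harks-poly} for matroids, it gives a second dichotomy.

\begin{result}[cf.~Theorem~\ref{thm:matroid}]
Let $\A$ be any antichain of sets that is not the family of bases of a matroid. Then computing an equilibrium is $\PPAD$-hard for games in which the strategy space of every player is a copy of $\A$.
\end{result}

\begin{result}[cf.~Theorem~\ref{thm:wardrop}]
Computing a multi-class Wardrop equilibrium with affine costs is $\PPAD$-complete on series-parallel networks with four vertices.
\end{result}

All results concern exact equilibria, and the number of players is part of the input. Our hard instances have many players and coefficients of exponentially different sizes. They therefore do not subsume the two-player hardness of \cite{kw}, and we leave the classification for a fixed number of players open.

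\subsection{Related work}

For player-independent affine costs, equilibria minimize a convex quadratic potential \cite{cominetti}, and Huang~\cite{huang} gave a combinatorial algorithm for a class of networks that includes the series-parallel ones. Bhaskar and Lolakapuri~\cite{bl18} treated convex costs on parallel links with algorithms that are exponential in the number of players or in the number of links. Harks~\cite{harks-mono} characterized the classes of cost functions that guarantee uniqueness. Membership in $\PPAD$ for player-specific affine costs was shown in \cite{kw} and, by a general method, in \cite{fhhh}. For multi-class Wardrop equilibria, Meunier and Pradeau~\cite{mp} proved membership in $\PPAD$ and gave a polynomial algorithm when both the number of vertices and the number of classes are fixed. Klimm and Warode~\cite{kw} showed that fixing only the number of classes is not enough, and we show the same for the number of vertices. For the related model of network Cournot competition, see the recent complexity thresholds of Hajiaghayi and Mahdavi~\cite{hm}.

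We use several ideas from earlier work. Comparing two flows along a cycle on which their differences agree in sign is the method of the uniqueness proofs in \cite{milchtaich,bhaskar15}. The step from order preservation to $\ell_1$-nonexpansiveness is due to Crandall and Tartar~\cite{ct}. Our algorithm for small cores adapts the hyperplane arrangements of \cite{mp}. The hardness of two-dimensional fixed points goes back to Chen and Deng~\cite{cd}. Mehta~\cite{mehta} and Deligkas et al.~\cite{dfs} used it for games of constant rank and for polymatrix games on trees. A game with a continuum of equilibria appears in \cite{kw} as an example of degeneracy. That non-matroids allow one resource to be exchanged for two was exploited by Ackermann et al.~\cite{arv} for unsplittable games, and Harks and Timmermans~\cite{ht18} showed that non-matroids admit multiple splittable equilibria.

\section{Preliminaries}

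A strategy of player $i\in[k]$ is an $s_i$-$t_i$-flow $\vec x^i\in\R^E_{\ge0}$ of value $r_i\ge 0$, and we assume that one exists. With $\bar x_e=\sum_i x^i_e$, the player has cost $\sum_e x^i_e\,l_{e,i}(\bar x_e)$ and \emph{marginal cost}
\[
\mu^i_e(\vec x)=a_{e,i}(\bar x_e+x^i_e)+b_{e,i}
\]
on edge $e$. The cost is strictly convex in $\vec x^i$. Hence, $\vec x$ is a Nash equilibrium if and only if each $\vec x^i$ is a minimum cost flow for the edge costs $\mu^i_e(\vec x)$. Best responses send no flow around directed cycles, so we may add the constraints $x^i_e\le r_i$ without changing the equilibria.

A \emph{signed cycle} is a vector $\vec\gamma\in\{0,\pm1\}^E$ that sends one unit around a cycle of the underlying multigraph. Every circulation is a non-negative combination of signed cycles that agree with it in sign on their supports. For a compact interval $J$, we write $\clip_J(x)$ for the point of $J$ closest to $x$. The symbol $\poly$ denotes a polynomial in the input size. We pass from approximate to exact solutions with a standard fact.

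\begin{lemma}\label{lem:round}
There is a polynomial $p$ with the following property. If $\vec A\vec x\le\vec b$ is a rational system of encoding length at most $\sigma$ and $\vec A\vec x\le\vec b+2^{-p(\sigma)}\vec 1$ is feasible, then $\vec A\vec x\le\vec b$ is feasible, and a solution can be found in polynomial time.
\end{lemma}
\begin{proof}
The value of the linear program $\min\{\tau\ge0:\vec A\vec x\le\vec b+\tau\vec1\}$ has encoding length polynomial in $\sigma$. It is thus zero or larger than $2^{-p(\sigma)}$.
\end{proof}

\section{Equilibrium structure}

In this section, we describe equilibria as fixed points in the space of loads, reduce the network to its cores, and analyze the loads at a single vertex.

\subsection{Circulations and cores}

Fix a profile $\vec x^0$ in which every player uses one path. Write $\vec x^i=\vec x^{0,i}+\vec\xi^i$ and $\vec y=\sum_i\vec\xi^i$. Then $\vec\xi^i$ ranges over a polytope $\mathcal P_i\ni\vec0$ of circulations with finite lower and upper bounds on each edge. The marginal cost becomes $a_{e,i}(y_e+\xi^i_e)+c_{e,i}$ with $c_{e,i}=\mu^i_e(\vec x^0)$. We call any game of this form, with arbitrary rational $c_{e,i}$, a \emph{circulation game}. Reversing an edge only changes signs, so the orientation is now irrelevant. For $\vec y\in\R^E$, let
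\begin{equation}\label{eq:response}
\vec X_i(\vec y)=\operatorname*{argmin}_{\vec\xi\in\mathcal P_i}\ \sum_{e\in E}\Bigl(\tfrac12a_{e,i}(y_e+\xi_e)^2+c_{e,i}\xi_e\Bigr).
\end{equation}
The gradient of this objective is the marginal cost. Therefore, the equilibria are exactly the profiles $\vec\xi^i=\vec X_i(\vec y)$ with
\begin{equation}\label{eq:fix}
\vec y=\sum_{i\in[k]}\vec X_i(\vec y).
\end{equation}
The map $\vec X_i$ is a shifted projection onto $\mathcal P_i$ in a weighted Euclidean norm. It is thus Lipschitz with constant $2^{\poly}$, and it can be evaluated exactly in polynomial time \cite{ktk}. By Brouwer's theorem, \eqref{eq:fix} has a solution.

\begin{lemma}\label{lem:cores}
A circulation game on $G$ can be decomposed in polynomial time into independent circulation games on minors of $G$, each of which is a core or has a single edge.
\end{lemma}
\begin{proof}
The space of circulations is the direct sum of the spaces of the blocks of $G$, so the game splits into one game per block. Suppose that a block with at least three vertices has a cut $\{e,f\}$. After reorienting, every circulation has $\xi_e=\xi_f$, and the circulations correspond bijectively to those of the graph with $f$ contracted. We contract $f$, add its slopes and offsets to those of $e$, and intersect the bounds of the two edges. This gives an equivalent game with fewer edges. We repeat both steps for as long as possible.
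\end{proof}

\subsection{Loads at a single vertex}

Let $v$ be a vertex of a loopless graph, and let $R$ be the set of its edges, oriented away from $v$. Hold the loads $\vec\lambda$ on $E\setminus R$ fixed. For $\vec y\in\R^R$, define
\[
\vec S_i(\vec y)=\vec y+\vec X_i(\vec y,\vec\lambda)_R
\qquad\text{and}\qquad
\vec\Phi_{\vec\lambda}(\vec y)=\frac1{k+1}\sum_{i\in[k]}\vec S_i(\vec y).
\]
Then $\vec\Phi_{\vec\lambda}(\vec y)=\vec y$ if and only if $(\vec y,\vec\lambda)$ satisfies the rows of \eqref{eq:fix} that belong to $R$.

\begin{lemma}\label{lem:contraction}
The map $\vec\Phi_{\vec\lambda}$ is an $\ell_1$-contraction with factor $k/(k+1)$.
\end{lemma}
\begin{proof}
We first show that each $\vec S_i$ preserves the componentwise order. Let $\vec y\le\vec y'$, let $\vec\xi$ and $\vec\xi'$ be the corresponding values of $\vec X_i$, and let $\vec\mu$ and $\vec\mu'$ be the gradients in \eqref{eq:response} at these points. Suppose that $y'_e+\xi'_e<y_e+\xi_e$ for some $e\in R$. Then $\xi'_e<\xi_e$, so there is a signed cycle $\vec\gamma$ with $\gamma_e=-1$ that agrees in sign with $\vec\xi'-\vec\xi$. This cycle contains exactly one further edge $f\in R$. It has $\gamma_f=1$, and hence $y'_f+\xi'_f>y_f+\xi_f$. On the other edges of the cycle, the loads are the same in both cases. Thus, $\vec\gamma$ agrees in sign with $\vec\mu'-\vec\mu$ on its whole support, and $\vec\gamma^\top(\vec\mu'-\vec\mu)>0$. On the other hand, $\vec\xi+\tau\vec\gamma$ and $\vec\xi'-\tau\vec\gamma$ lie in $\mathcal P_i$ for small $\tau>0$. Optimality gives $\vec\gamma^\top\vec\mu\ge0\ge\vec\gamma^\top\vec\mu'$, a contradiction.

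Flow conservation at $v$ gives $\vec1^\top\vec S_i(\vec y)=\vec1^\top\vec y$. Now let $\vec y,\vec y'$ be arbitrary, with componentwise minimum $\vec y^-$ and maximum $\vec y^+$. Both $\vec S_i(\vec y)$ and $\vec S_i(\vec y')$ lie between $\vec S_i(\vec y^-)$ and $\vec S_i(\vec y^+)$, so
\[
\|\vec S_i(\vec y)-\vec S_i(\vec y')\|_1\le\vec1^\top\bigl(\vec S_i(\vec y^+)-\vec S_i(\vec y^-)\bigr)=\vec1^\top(\vec y^+-\vec y^-)=\|\vec y-\vec y'\|_1 .
\]
Summing over the $k$ players proves the claim.
\end{proof}

\section{Polynomial algorithms}

We now treat the two kinds of cores that make up the tractable classes.

\begin{theorem}\label{thm:thin}
An equilibrium of a circulation game on a thin core can be computed in polynomial time.
\end{theorem}
\begin{proof}
Let $v$ be incident to all edges except possibly one edge $e_0$, whose load we denote by $\lambda$. Let $\vec y(\lambda)$ be the fixed point of $\vec\Phi_\lambda$. By Lemma~\ref{lem:contraction}, iterating $\vec\Phi_\lambda$ from $\vec0$ approximates $\vec y(\lambda)$ within $\eta$ in $O(k(\poly+\log(1/\eta)))$ steps. To keep the numbers short, we round each iterate by at most $\eta/(2k+2)$ in the $\ell_1$-norm. This adds at most $\eta/2$ to the error.

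The map $\vec\Phi_\lambda$ is $2^{\poly}$-Lipschitz in $\lambda$. Since it is a contraction, the same holds for $\vec y(\lambda)$ and for
\[
h(\lambda)=\lambda-\sum_{i\in[k]}\vec X_i\bigl(\vec y(\lambda),\lambda\bigr)_{e_0}.
\]
The sum is bounded in absolute value by a number $\Lambda\le2^{\poly}$, so $h(-\Lambda)\le0\le h(\Lambda)$. We run bisection and evaluate $h$ within $\varepsilon/4$. If the computed value is at most $\varepsilon/2$ in absolute value, we stop. Otherwise, its sign is correct and we continue. By the Lipschitz bound, we stop after $\poly+O(\log(1/\varepsilon))$ steps. For a suitable $\eta=\varepsilon2^{-\poly}$, we obtain loads $\tilde{\vec y}\in\R^E$ that satisfy \eqref{eq:fix} up to $\varepsilon$ in every row. If $e_0$ does not exist, the bisection is not needed.

Record which bounds are tight in each $\vec X_i(\tilde{\vec y})$. For this choice of tight bounds, the optimality conditions of the $k$ programs \eqref{eq:response} form a linear system in $\vec y$, the $\vec\xi^i$ and the vertex potentials. We add the equation $\vec y=\sum_i\vec\xi^i$. The encoding length of the system is polynomial and does not depend on $\varepsilon$, and the system is feasible up to $\varepsilon$. For $\varepsilon=2^{-\poly}$, Lemma~\ref{lem:round} yields an exact solution, which is an equilibrium.
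\end{proof}

\begin{theorem}\label{thm:small}
For every fixed $m$, an equilibrium of a circulation game with at most $m$ edges can be computed in polynomial time.
\end{theorem}
\begin{proof}
Fix a player $i$ and sets $L,U\subseteq E$. Consider the affine space of circulations that meet the lower bounds on $L$ and the upper bounds on $U$ with equality. If it is non-empty, the objective in \eqref{eq:response} has a unique minimizer $\vec X_{i,L,U}(\vec y)$ on it, which is affine in $\vec y$. Let $D_{i,L,U}$ be the set of all $\vec y$ for which this minimizer lies in $\mathcal P_i$ and its gradient $\vec\mu$ satisfies $\vec\gamma^\top\vec\mu\ge0$ for all signed cycles with $\vec\gamma_L\ge\vec0$ and $\vec\gamma_U\le\vec0$.

Each $D_{i,L,U}$ is a polyhedron with a bounded number of inequalities, and on it $\vec X_i=\vec X_{i,L,U}$. For each $i$ these polyhedra cover $\R^E$, as one sees by taking for $L$ and $U$ the tight bounds of $\vec X_i(\vec y)$. The $O(k)$ hyperplanes involved form an arrangement with $k^{O(m)}$ faces, which can be listed in polynomial time \cite{eos}. For each face and each player, choose a polyhedron $D_{i,L,U}$ that contains the face. On the intersection of the chosen polyhedra, \eqref{eq:fix} is linear, and we test it by linear programming. The test succeeds for a face that contains a solution of \eqref{eq:fix}.
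\end{proof}

\section{$\PPAD$-hardness}

A \emph{linear circuit} has gates for rational constants, addition, multiplication by a rational constant, and $\max\{0,\cdot\}$. We reduce from the following problem.

\begin{framed}
\noindent\textsc{2D-Linear-FIXP}\\[4pt]
\begin{tabular}{@{}ll}
\textsc{Input:} & linear circuit that computes a map $\vec F:[0,1]^2\to[0,1]^2$.\\
\textsc{Output:} & $\vec q\in[0,1]^2$ with $\vec F(\vec q)=\vec q$.
\end{tabular}
\end{framed}

\begin{theorem}[Mehta~\cite{mehta}]
\textsc{2D-Linear-FIXP} is $\PPAD$-hard.
\end{theorem}

A \emph{gadget} is an acyclic graph $H$ with a source $s$ and a sink $t$. We write $H[N]$ for the graph obtained by adding $N$ edges from $s$ to $t$, which we call \emph{links}. A \emph{fork} is the series composition of a single edge and a double edge. We use the following four types, see Figure~\ref{fig:gadgets}.
\begin{itemize}
\item[$H_1$:] two double edges in series;
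\item[$H_2$:] the Wheatstone bridge with edges $su,uv,vt,sv,ut$;
\item[$H_3$:] two forks in parallel;
\item[$H_4$:] an edge in series with the parallel composition of an edge and a fork.
\end{itemize}
In each series composition we allow either order. We call the finitely many resulting graphs the \emph{basic gadgets}. The \emph{doubled cycle} $C_N^{2}$ is the cycle of length $N$ with every edge doubled.

\begin{figure}[tb]
\centering
\newcommand{\dbl}[2]{\draw[->] (#1) to[bend left=16] (#2); \draw[->] (#1) to[bend right=16] (#2);}
\newcommand{\base}[1]{\node[v,label=below:$s$] (s) at (0,0) {}; \node[v,label=below:$t$] (t) at (2.6,0) {}; \draw[gray,line width=3pt] (s)--(t); \node at (1.3,-0.7) {#1};}
\begin{tikzpicture}[>=stealth,v/.style={circle,fill,inner sep=1.5pt}]
\base{$H_1[N]$} \node[v] (a) at (1.3,1.2) {}; \dbl{s}{a} \dbl{a}{t}
\begin{scope}[xshift=3.9cm]
\base{$H_2[N]$} \node[v] (a) at (0.7,1.3) {}; \node[v] (b) at (1.9,1.3) {};
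\draw[->] (s) edge (a) (a) edge (b) (b) edge (t) (s) edge (b) (a) edge (t);
\end{scope}
\begin{scope}[xshift=7.8cm]
\base{$H_3[N]$} \node[v] (a) at (1.3,1.8) {}; \node[v] (b) at (1.2,0.6) {};
\draw[->] (s) edge (a) (s) edge (b); \dbl{a}{t} \dbl{b}{t}
\end{scope}
\begin{scope}[xshift=11.7cm]
\base{$H_4[N]$} \node[v] (a) at (0.7,0.9) {}; \node[v] (b) at (2.0,1.7) {};
\draw[->] (s) edge (a) (a) edge (t) (a) edge (b); \dbl{b}{t}
\end{scope}
\end{tikzpicture}
\caption{The four types of basic gadgets. The gray line stands for $N$ parallel links.}
\label{fig:gadgets}
\end{figure}

\begin{theorem}\label{thm:hard}
For every basic gadget $H$, computing a Nash equilibrium is $\PPAD$-hard on the graphs $H[N]$, $N\in\mathbb N$. The same holds for the doubled cycles. In all cases, the instances are acyclic and all players have the same source and sink.
\end{theorem}

We prepare the proof in the next three subsections.

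\subsection{Relay systems}

\begin{definition}
A \emph{relay system} consists of an acyclic graph with terminals $s,t$ and a set of relays. Relay $i$ has two distinct, internally disjoint $s$-$t$-paths $P_i$ and $P'_i$, a \emph{sensor} edge $f_i\in P_i$, and a rational interval $J_i=[\alpha_i,\beta_i]$. We say that it leads from $P_i$ to $P'_i$. A \emph{solution} is a vector $\vec z$ with
\[
z_i=\clip_{J_i}(y_{f_i})\ \text{ for all } i,\qquad\text{where}\qquad y_e=\sum_{i:\,e\in P'_i}z_i-\sum_{i:\,e\in P_i}z_i .
\]
\end{definition}

We call $z_i$ the amount \emph{carried} by relay $i$. A relay is an idealized player who reacts to a single edge.

\begin{lemma}\label{lem:relay}
Solving a relay system reduces in polynomial time to computing a Nash equilibrium of a game on the same graph in which all players have terminals $s$ and $t$.
\end{lemma}
\begin{proof}
Relay $i$ becomes a player with demand $r_i=\beta_i-\alpha_i$. Let $D=\sum_ir_i$. The player has slope $1$ on $f_i$ and a small slope $\delta\in(0,1)$ on all other edges. Outside $P_i\cup P'_i$, we give the player an offset that exceeds every possible marginal cost of $P_i$. In an equilibrium, the player then sends $\beta_i-z_i$ along $P_i$ and $z_i-\alpha_i$ along $P'_i$ for some $z_i\in J_i$. The total flow on an edge $e$ is $y_e+\kappa_e$, where $\kappa_e$ does not depend on $\vec z$.

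Apart from its offset, the marginal cost of player $i$ on $f_i$ is $y_{f_i}-z_i+\kappa_{f_i}+\beta_i$. We cancel the constant $\kappa_{f_i}+\beta_i$ by a non-negative offset on $f_i$ or on an edge of $P'_i$, depending on its sign. All other offsets on the two paths are zero. The marginal cost of $P_i$ minus that of $P'_i$ is then
\[
y_{f_i}-z_i+\eta_i\qquad\text{with }|\eta_i|\le2\delta D|E| .
\]
This difference is non-positive if $z_i<\beta_i$ and non-negative if $z_i>\alpha_i$. Hence, $z_i=\clip_{J_i}(y_{f_i}+\eta_i)$. For each relay, record whether $z_i$ equals $\alpha_i$, equals $\beta_i$, or lies strictly between them. With these cases fixed, the conditions for a solution form a linear system that does not involve $\delta$ and that $\vec z$ satisfies up to $\max_i|\eta_i|$. For $\delta=2^{-\poly}$, Lemma~\ref{lem:round} gives an exact solution.
\end{proof}

\subsection{Circuits on parallel links}

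In a \emph{monotone circuit}, every gate other than an input has a compact rational interval $J$ and outputs $\clip_J$ of the sum of its at most two incoming wires. Such a gate can be built from a link.

\begin{lemma}\label{lem:gate}
Suppose that exactly $\nu-1$ relays lead away from a link, all with interval $J$, and that the relays leading to the link carry a total amount $w$. Then each of the $\nu-1$ relays carries $\clip_J(w/\nu)$.
\end{lemma}
\begin{proof}
These relays have the same sensor and interval, so they carry the same amount $z$. It satisfies $z=\clip_J(w-(\nu-1)z)$. The right side is non-increasing in $z$, so this equation has at most one solution, and $\clip_J(w/\nu)$ is one.
\end{proof}

Monotone circuits become universal when their inputs are restricted to a suitable plane. For $d\ge3$, let $S=\{1,2\}$ and $T=\{3,\dots,d\}$. We call a rational $(d-2)\times2$ matrix $\vec B$ \emph{inverting} if some non-negative combination of its rows is strictly positive.

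\begin{lemma}\label{lem:rails}
Fix an inverting matrix $\vec B$ and positive integers $n_1,\dots,n_d$. Given a linear circuit for a map $\vec g:\R^2\to\R^2$, one can compute in polynomial time an integer $\Delta\ge1$ and a monotone circuit with the following property. For $\vec q\in[0,1]^2$ and $\vec p=(\vec q,-\vec B\vec q)$, it outputs $\Delta\,\vec g(\vec q)$ on input $(n_1p_1,\dots,n_dp_d)$.
\end{lemma}
\begin{proof}
Let $\vec\omega\ge\vec0$ be rational with $\vec\omega^\top\vec B=(b_1,b_2)>\vec0$. Then $-q_1=(\vec\omega^\top\vec p_T+b_2p_2)/b_1$, and similarly for $-q_2$. So $\pm q_1$ and $\pm q_2$ are non-negative combinations of the inputs.

Following the usual dual-rail construction, we replace each gate with value $h$ by two gates with values $h$ and $-h$. Sums and constants are duplicated. Multiplication by $\zeta$ becomes multiplication by $|\zeta|$, with the two copies swapped if $\zeta<0$. A gate $h=\max\{0,h'\}$ is accompanied by $-h=\min\{0,-h'\}$. All coefficients are now non-negative.

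Next, scale the $j$th gate in a topological order by the product of the denominators of all coefficients up to this gate, and scale the outputs to the product $\Delta$ of all denominators. Since $\max\{0,\cdot\}$ and $\min\{0,\cdot\}$ commute with positive scaling, all coefficients become integers of polynomial length. Repeated doubling replaces the multiplications by additions. On the inputs in question, all values are bounded by some $\Gamma=2^{\poly}$. Each gate can thus be written with one of the intervals $[-\Gamma,\Gamma]$, $[0,\Gamma]$, $[-\Gamma,0]$ or $[c,c]$.
\end{proof}

\subsection{Singular gadgets}

Fix distinct edges $f_1,\dots,f_d$ of a gadget $H$. For an $s$-$t$-path $Q$ of $H$, let $\vec\chi(Q)\in\{0,1\}^d$ indicate which of them lie on $Q$. A $d\times d$ matrix $\vec M$ is \emph{realizable} if each of its columns has the form
\begin{equation}\label{eq:realizable}
\vec M_j=\vec e_j+\sum_{P\ni f_j}n_{j,P}\,\vec\chi(P)-\sum_Q\theta_{j,Q}\,\vec\chi(Q)
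\qquad\text{with}\qquad\sum_Q\theta_{j,Q}<n_j:=\sum_{P\ni f_j}n_{j,P}.
\end{equation}
Here $P$ and $Q$ are $s$-$t$-paths of $H$, the $n_{j,P}$ are non-negative integers, and the $\theta_{j,Q}$ are non-negative rationals. The first sum describes relays that move flow from the gadget to a link. The second describes relays that return a part of it.

\begin{definition}\label{def:singular}
A gadget is \emph{singular} if, for some choice of $d\ge3$ edges, there is a realizable matrix $\vec M$ such that
\begin{itemize}
\item[(i)] $\vec M_{TT}+\vec M_{TT}^\top$ is positive definite,
\item[(ii)] the columns satisfy $\vec M_{\cdot S}=\vec M_{\cdot T}\vec B$ for an inverting matrix $\vec B$, and
\item[(iii)] the vectors $\vec\chi(Q)$ and the columns of $\vec M$ together span $\R^d$.
\end{itemize}
\end{definition}

By (i) and (ii), the kernel of $\vec M$ is the plane of all $(\vec q,-\vec B\vec q)$.

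\begin{lemma}\label{lem:singular}
Every basic gadget is singular.
\end{lemma}
\begin{proof}
Three of the types are covered by one observation.

\begin{claim}\label{clm:path}
Let $I\subseteq[d]$ with $|I|\le3$. Suppose that $|I|$ paths have linearly independent vectors $\vec\chi_1,\dots,\vec\chi_{|I|}$ supported in $I$, and that $\vec\chi_1$ is one on all of $I$. Then there is a vector that is positive on $I$, zero elsewhere, and of the form \eqref{eq:realizable} for every $j\in I$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:path}]
The vector $\vec u=\vec\chi_1-\frac14\sum_l\vec\chi_l$ is positive on $I$ and zero elsewhere. For $j\in I$, write $\vec e_j=\sum_lc_l\vec\chi_l$. Then $n\vec u=\vec e_j+n\vec\chi_1-\sum_l(n/4+c_l)\vec\chi_l$. If the integer $n$ is large, then for all $j\in I$ the coefficients $n/4+c_l$ are non-negative and sum to less than $n$.
\end{proof}

For $H_2$, choose the edges $su,uv,vt$. The paths have the vectors $(1,1,1)$, $(1,0,0)$ and $(0,0,1)$. For $H_4$, choose the edge common to all paths, the single edge of the fork, and one of the two other edges of the fork. The paths have the vectors $(1,1,1)$, $(1,1,0)$ and $(1,0,0)$. In both cases, Claim~\ref{clm:path} gives a realizable matrix with three equal, positive columns. It satisfies (i)--(iii) with $\vec B=(1\ \ 1)$.

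For $H_3$, let $f_j$ be the single edge and $f_{j+2}$ one of the two other edges of the $j$th fork, $j=1,2$. The paths through this fork have the vectors $\vec e_j+\vec e_{j+2}$ and $\vec e_j$. We apply Claim~\ref{clm:path} to $I=\{1,3\}$ and to $I=\{2,4\}$. Then $\vec M_{TT}$ is a positive diagonal matrix, $\vec B$ is the identity, and the paths span $\R^4$.

For $H_1$, let $f_1,f_3$ be the edges that leave $s$, and let $f_2,f_4$ be the edges that enter $t$. We take
\[
\vec M=\begin{pmatrix}3&-11&-1&-7\\8&8&16&0\\0&18&9&9\\-6&0&-9&3\end{pmatrix}
\qquad\text{and}\qquad
\vec B=\frac12\begin{pmatrix}1&1\\-1&3\end{pmatrix}.
\]
The symmetric part of $\vec M_{TT}$ is $\operatorname{diag}(9,3)$, which gives (i). The first row of $\vec B$ is positive, and $\vec M_1=\frac12(\vec M_3-\vec M_4)$ and $\vec M_2=\frac12(\vec M_3+3\vec M_4)$, which gives (ii). The paths span the hyperplane $p_1+p_3=p_2+p_4$, which does not contain $\vec M_1$, so (iii) holds.

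It remains to check \eqref{eq:realizable}. The vectors $\vec m_j=\vec M_j-\vec e_j$ lie in this hyperplane, so they are signed $s$-$t$-flows. Their values are $2,7,7,2$, and $\vec m_j$ is non-positive on the edge parallel to $f_j$. Set $n_{j,P}=n$ for both paths through $f_j$. For large $n$, the vector $\sum_Pn\vec\chi(P)-\vec m_j$ is a non-negative flow of value less than $2n$. A path decomposition of this flow gives the numbers $\theta_{j,Q}$.
\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $H$ be a singular gadget, with data as in \eqref{eq:realizable} and Definition~\ref{def:singular}. These data are constants. Let $\vec F$ be an instance of \textsc{2D-Linear-FIXP}. By Lemma~\ref{lem:relay}, it suffices to construct a relay system.

The linear map $\vec r(\vec w)=\vec w_S-\vec M_{ST}\vec M_{TT}^{-1}\vec w_T$ is onto $\R^2$, and by (ii) it vanishes on all columns of $\vec M$. By (iii), there are paths $Q_1,Q_2$ for which $\vec r(\vec\chi(Q_1))$ and $\vec r(\vec\chi(Q_2))$ are linearly independent. Define $\vec g$ by
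\[
g_1(\vec q)\,\vec r(\vec\chi(Q_1))+g_2(\vec q)\,\vec r(\vec\chi(Q_2))=\vec F(\vec q)-\vec q ,
\]
and apply Lemma~\ref{lem:rails} to a linear circuit for $\vec g$. By inserting gates that only copy a value, we arrange the monotone circuit in layers $1,\dots,L$. The inputs are in layer $1$, the two outputs are in layer $L$, and wires join consecutive layers. Appending further copy gates increases $L$ without changing the computed function or the largest fan-out. We will choose $L$ odd and large.

Let $I_j=[0,1]$ for $j\in S$ and $I_j=[-\rho,\rho]$ for $j\in T$, where the constant $\rho$ is fixed in Claim~\ref{clm:slaves}. We assign the interval $n_jI_j$ to the $j$th input gate. Let $\nu\ge2$ be an integer such that all numbers $\nu\theta_{j,Q}/n_j$ are integers. The relay system has one link for each gate and the following relays.
\begin{enumerate}
\item For each $j\in[d]$ and $P\ni f_j$, there are $n_{j,P}$ relays from $P$ to the link of the $j$th input, with sensor $f_j$ and interval $I_j$.
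\item For a gate in layer $\ell$ with interval $J$, exactly $\nu-1$ relays with interval $\nu^{-\ell}J$ lead away from its link. For each outgoing wire, one of them leads to the link of the receiving gate. For the $j$th input gate and each path $Q$, a further $\nu\theta_{j,Q}/n_j$ of them lead to $Q$. For the $l$th output gate, one of them leads to $Q_l$. All remaining ones lead to a dummy link in layer $\ell+1$ that is not a sensor.
\end{enumerate}
Since $\sum_Q\theta_{j,Q}<n_j$, some $\nu$ linear in the largest fan-out leaves room for all these relays.

Consider any solution. Let $p_j=y_{f_j}$ and $\hat p_j=\clip_{I_j}(p_j)$, and let $\varepsilon=\nu^{-L}$. The link of the $j$th input receives $n_j\hat p_j$. By Lemma~\ref{lem:gate} and induction over the layers, each relay that leaves a gate in layer $\ell$ carries $\nu^{-\ell}$ times the value of this gate on input $(n_j\hat p_j)_j$. Let $o_1,o_2$ be the two output values, and let $\vec w=o_1\vec\chi(Q_1)+o_2\vec\chi(Q_2)$. Adding up the relays on the edges $f_1,\dots,f_d$ and using \eqref{eq:realizable}, we obtain
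\begin{equation}\label{eq:main}
\vec p-\hat{\vec p}+\vec M\hat{\vec p}=\varepsilon\vec w .
\end{equation}
The outputs are clipped, so $\|\vec w\|\le W$ for a bound $W=2^{\poly}$ that does not depend on $L$. We take $L$ so large that $\varepsilon W\le1$. Let $\vec q=\hat{\vec p}_S\in[0,1]^2$.

\begin{claim}\label{clm:slaves}
If $\rho$ is a sufficiently large constant, then $\vec p_T=\hat{\vec p}_T=-\vec B\vec q+\varepsilon\vec M_{TT}^{-1}\vec w_T$ and $\vec p_S-\vec q=\varepsilon\,\vec r(\vec w)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:slaves}]
By (ii), we have $\vec M\hat{\vec p}=\vec M_{\cdot T}(\vec B\vec q+\hat{\vec p}_T)$. We multiply the rows of \eqref{eq:main} in $T$ by $\hat{\vec p}_T^\top$. Since $\hat p_j(p_j-\hat p_j)\ge0$ for $j\in T$, this gives
\[
\hat{\vec p}_T^\top\vec M_{TT}\hat{\vec p}_T\le\hat{\vec p}_T^\top\bigl(\varepsilon\vec w_T-\vec M_{TT}\vec B\vec q\bigr).
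\]
By (i), $\|\hat{\vec p}_T\|$ is bounded by a constant that depends only on $\vec M$. If $\rho$ exceeds this constant, no coordinate in $T$ is clipped. The rows in $T$ now give the first formula. Substituting it into the rows in $S$ gives the second.
\end{proof}

By Claim~\ref{clm:slaves}, $\hat{\vec p}$ is within $O(\varepsilon W)$ of $(\vec q,-\vec B\vec q)$. The monotone circuit is $2^{\poly}$-Lipschitz, so Lemma~\ref{lem:rails} and the choice of $\vec g$ yield
\[
\vec p_S-\vec q=\varepsilon\bigl(\Delta(\vec F(\vec q)-\vec q)+\vec\eta\bigr)\qquad\text{with }\|\vec\eta\|_\infty\le\varepsilon\,2^{\poly},
\]
where the polynomial does not depend on $L$. Suppose that $F_j(\vec q)-q_j>\|\vec\eta\|_\infty$ for some $j\in S$. Then $p_j>q_j=\clip_{[0,1]}(p_j)$. Hence, $q_j=1$ and $F_j(\vec q)>1$, which is impossible. The opposite sign is symmetric. We conclude that $\|\vec F(\vec q)-\vec q\|_\infty\le\|\vec\eta\|_\infty$.

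Record which argument attains each maximum when the circuit for $\vec F$ is evaluated at $\vec q$. With these choices fixed, the conditions for a fixed point form a linear system that is feasible up to $\|\vec\eta\|_\infty$. For a polynomial number $L$ of layers, Lemma~\ref{lem:round} gives an exact fixed point. The relay system has polynomial size, so by Lemma~\ref{lem:singular} the statement on basic gadgets follows.

For the doubled cycles, take the system just constructed for $H_1$. Call the links in odd layers \emph{lower} edges and all other edges \emph{upper} edges. As $L$ is odd, one path of every relay is a lower link, and the other consists of upper edges. Form an $s$-$t$-chain with one double edge for each upper edge, and a second such chain for the lower edges. Together they form a doubled cycle. Replace each path $P$ of a relay by the path along the corresponding chain that uses the first copy of the double edge for $e$ exactly when $e\in P$. The sensors become first copies. The value $y_e$ on the first copy of $e$ is the same as before, so the new relay system has the same solutions.
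\end{proof}

\section{Minor-closed classes}

It remains to show that the networks of Theorem~\ref{thm:hard} are the only obstructions. A \emph{bond} is an edge cut both of whose sides are connected.

\begin{lemma}\label{lem:minors}
Let $N\ge3$. Every core $G$ that is not thin and has sufficiently many edges has as a minor $C^2_N$ or $H[N]$ for a basic gadget $H$.
\end{lemma}
\begin{proof}
We delete loops whenever they arise. Contracting an edge preserves $3$-edge-connectivity, and every bond of the contracted graph is a bond of $G$.

\emph{Case 1: every bond has fewer than $4N$ edges.}
The edges at a vertex form a bond, so $G$ has bounded degree and many vertices. Every sufficiently large $2$-connected graph contains a long cycle or a subdivision of a large $K_{2,r}$ \cite[Section~9.4]{diestel}. Hence, $G$ has a cycle $C$ with at least $4N^2$ vertices. Contract each component of $G-V(C)$ into one of its neighbors on $C$. Every vertex now lies on $C$ and is incident to an edge outside $C$. Choose $N$ disjoint subpaths of $C$ with $4N$ vertices each. The edges that leave such a subpath form a bond, so there are fewer than $4N$ of them. Therefore, each subpath contains both ends of an edge outside $C$. These $N$ edges and $C$ can be contracted to $C_N^2$.

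\emph{Case 2: some bond, with sides $U$ and $W$, has at least $4N$ edges.}
If $G$ has three vertices, then one side of the triangle has at least $N$ edges. The other two have at least two edges each because $G$ is not thin. So $G$ contains $H_1[N]$. Otherwise, we first reduce to four vertices.

\begin{claim}\label{clm:contract}
If $G$ has at least five vertices and $|U|\ge2$, then there is an edge $uv$ inside $U$ such that $G/uv$ is $2$-connected.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:contract}]
Suppose not. Then $G-\{u,v\}$ is disconnected for every edge $uv$ inside $U$. Choose $uv$ and a component $K$ of $G-\{u,v\}$ not containing $W$ such that $|K|$ is minimal. Then $K\subseteq U$. Every component of $G-\{u,v\}$ has neighbors of both $u$ and $v$. Let $w\in K$ be a neighbor of $u$. The set $V\setminus(K\cup\{u\})$ is connected and contains $W$. Thus, $G-\{u,w\}$ has a component inside $K\setminus\{w\}$, contrary to the choice of $K$.
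\end{proof}

These contractions preserve the bond. We arrive at a core with four vertices, two of which, $s$ and $t$, are joined by at least $N$ edges. Its underlying simple graph is $K_4$, a cycle, or $K_4$ minus an edge. In the first case, the core contains $H_2[N]$. In the second case, at most one side of the cycle is a single edge, since there is no cut of size two. Contracting this side, or any side other than $st$ if there is no such side, yields a graph that contains $H_1[N]$. In the third case, let $u,v$ be the vertices with three neighbors. Each of the other two vertices has degree at least three and thus lies on a fork between $u$ and $v$. If $\{s,t\}=\{u,v\}$, the core contains $H_3[N]$. If not, it contains $H_4[N]$.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $\G$ be a minor-closed class of multigraphs. If all but finitely many cores in $\G$ are thin, up to isomorphism, then \nash$(\G)$ can be solved in polynomial time. Otherwise, it is $\PPAD$-complete, even for acyclic networks with a common source and sink.
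\end{theorem}
\begin{proof}
In the first case, Lemma~\ref{lem:cores} decomposes the game into games on members of $\G$ that are thin cores or have a bounded number of edges. Theorems~\ref{thm:thin} and~\ref{thm:small} solve them.

In the second case, Lemma~\ref{lem:minors} shows that for every $N$ the class contains $C_N^2$ or some $H[N]$. These graphs form finitely many families, each increasing under the minor relation. So $\G$ contains one family entirely, and Theorem~\ref{thm:hard} applies. Membership in $\PPAD$ is due to Klimm and Warode~\cite{kw}.
\end{proof}

\section{Set systems and Wardrop equilibria}

We conclude with two further uses of the relay system constructed for $H_1$.

Let $\A$ be a fixed, non-empty antichain of subsets of a finite set $A$. In an \emph{$\A$-game}, each player has an injective map from $A$ to the resources and divides their demand among the images of the sets in $\A$. Costs are as before. If $\A$ is the family of bases of a matroid, then after scaling the demands to integers this is a polymatroid game, and an equilibrium can be computed in polynomial time \cite{harks-poly}.

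\begin{theorem}\label{thm:matroid}
If $\A$ is not the family of bases of a matroid, then computing a Nash equilibrium of an $\A$-game is $\PPAD$-hard.
\end{theorem}
\begin{proof}
Let $\mathcal D$ be the sum of $\R^A_{\ge0}$ and the convex hull of the incidence vectors of $\A$. As $\A$ is an antichain, these vectors are the vertices of $\mathcal D$. They are connected by the bounded edges of $\mathcal D$. Suppose that every bounded edge is parallel to a difference of two unit vectors. Then all sets in $\A$ have the same size, so their convex hull is a face of $\mathcal D$ and has only such edges. By the theorem of Gelfand et al.~\cite{ggms}, a family with this property is the family of bases of a matroid, a contradiction.

Hence, some bounded edge joins sets $X,Y\in\A$ with $|X\setminus Y|\ge2$ and $|Y\setminus X|\ge1$. This edge is exposed by a positive rational weight vector $\vec w$, for which $X$ and $Y$ are the only sets of minimum weight in $\A$.

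In the relay system for $H_1$, one path of every relay is a link, and the other has at most two edges. We map an element of $Y\setminus X$ to the link, elements of $X\setminus Y$ to the edges of the other path, and all remaining elements of $A$ to private resources. We choose the costs as in Lemma~\ref{lem:relay}, with slope $\delta$ and offset zero on the private resources, and then add $\Lambda\vec w$ to the offsets. For a sufficiently large $\Lambda=2^{\poly}$, only $X$ and $Y$ are used in an equilibrium. They have the same weight, so the rest of the proof of Lemma~\ref{lem:relay} applies.
\end{proof}

In a \emph{multi-class Wardrop equilibrium}, each class $i$ uses only paths that are shortest for the costs $l_{e,i}(\bar x_e)$.

\begin{theorem}\label{thm:wardrop}
Computing a multi-class Wardrop equilibrium for class-specific affine costs is $\PPAD$-complete on series-parallel networks with four vertices.
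\end{theorem}
\begin{proof}
Membership is shown in \cite{mp}. For the hardness, we place the relay system for $H_1$ on vertices $s,v_1,v_2,t$. The lower links lead from $s$ to $t$. The upper links and $f_1,f_3$ lead from $s$ to $v_1$. The edges $f_2,f_4$ and one dummy edge lead from $v_1$ to $v_2$. Each relay receives a private edge from $v_2$ to $t$. We extend the upper path of the relay by its private edge and, if this path is a link, by the dummy edge. The values $y_e$ on the sensors do not change.

Each relay becomes a class with costs as in Lemma~\ref{lem:relay}, but with slope $1$ on its private edge as well. The flow on this edge is $\beta_i-z_i$ if the edge lies on $P_i$, and $z_i-\alpha_i$ if it lies on $P'_i$. In both cases, the cost of $P_i$ minus the cost of $P'_i$ equals $y_{f_i}-z_i$, up to a constant that we cancel by offsets and an error of at most $\delta D|E|$. We finish as in the proof of Lemma~\ref{lem:relay}.
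\end{proof}

\end{document}
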